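\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}
\title{The topological cyclic Deligne conjecture by splicing loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Salvatore's theorem that the cacti operad $fMS$, a model of the framed little 2-discs, acts on the totalization of any cyclic topological operad with multiplication. The action is built from reparametrization and one binary operation, which splices a loop into a pause of another loop.
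\end{abstract}

\maketitle

\section{Introduction}

Deligne asked whether the chains of the little 2-discs operad act on the Hochschild complex of an associative algebra. McClure and Smith answered both this question and its topological analogue, which concerns the totalization $\Tot(O^*)$ of an operad with multiplication $O$ \cite{MS99,MS02}. In the cyclic form of the problem the algebra is Frobenius, or the operad is cyclic, and the discs are framed. It was settled in homology by Menichi \cite{Men}, and for chains by Kaufmann \cite{KaDel} and Kontsevich--Soibelman \cite{KonSoi}. The topological statement is due to Salvatore \cite{Sal}: if $O$ is a cyclic operad with multiplication, then a version $fMS$ of Voronov's cacti operad \cite{Vor} acts on $\Tot(O^*)$. We give a new proof of this result (theorem \ref{main}), for the same operad, arity $0$ included, and with no further hypothesis on $O$.

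Salvatore attaches a labelled planar tree to each cactus with marked points, composes in $O$ along the tree, and derives the axioms of an action from the triple governing cyclic operads. Batanin and Berger \cite{BB} recover the theorem by condensing a filtration stage of a coloured operad of cyclic lattice paths. In the non-cyclic case Songhafouo Tsopm\'en\'e \cite{ST} replaces the trees by words, which he cuts recursively starting from the lobe containing the base point. The $\infty$-categorical approach of Brav and Rozenblyum \cite{BR} addresses a different statement, about Hochschild cochains of Calabi--Yau categories.

Our proof does not encode the shape of a cactus by a tree, a word or a cell. We regard a point of $\Tot(O^*)$ as a generalized loop without a base point, and a cactus as a tuple $g=(g_1,\dots,g_n)$ of monotone self-maps of the circle. If a loop $a$ pauses on an arc $J$, and a loop $b$ pauses on the complementary arc, they can be spliced to a loop $a+_Jb$. The action is then the ``sum'' of reparametrized loops
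$$\theta(g;a_1,\dots,a_n)=a_1g_1+\dots+a_ng_n,$$
formed one lobe at a time. Two splicings along non-overlapping arcs commute, by a single application of an operad axiom. This fact replaces composition along trees and shows that the order of the lobes does not matter. The freedom to choose the order then gives both associativity and continuity in a few lines.

Several ingredients are known. The base point free description of $\Tot(O^*)$ is a form of results of Jones \cite{JJ} and Menichi \cite{Men}. Actions by reparametrization appear in \cite{Drin} and \cite{Sal}. Splicing starts from the cup product of McClure and Smith, and its formulas are those for two lobes in \cite{Sal,ST}. Cacti are viewed as maps $S^1\to(S^1)^n$ in \cite{Sal} and as chord diagrams in \cite{LUX}, and the idea of imposing conditions on two lobes at a time underlies the complexity of \cite{MS02}. What we add is the reduction of the whole action to the laws of proposition \ref{laws}.

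The proof of theorem \ref{main} quotes no outside result. Section \ref{loops} describes the totalization, and section \ref{cacti} the operad $fMS$. Splicing is introduced in section \ref{splicing}, and the theorem is proved in section \ref{deligne}. The appendix checks that our description of $fMS$ agrees with the original one.

\section{Cyclic operads and totalization}\label{loops}

Mapping spaces have the compact-open topology. Let $O$ be a non-symmetric topological operad with unit $\iota\in O(1)$. One of the operad axioms reads
\begin{equation}\label{parallel}
(y\circ_i z)\circ_{j+p-1}z'=(y\circ_j z')\circ_i z\qquad (i<j,\ z\in O(p)).
\end{equation}

\begin{defi}
The operad $O$ is {\em cyclic} if it is equipped with maps $\tau:O(k)\to O(k)$ such that $\tau^{k+1}=id$, $\tau\iota=\iota$, and
\begin{align}
\tau(y\circ_i z)&=\tau y\circ_{i-1}z &&(i\geq 2),\label{shift}\\
\tau(y\circ_1 z)&=\tau z\circ_k\tau y &&(z\in O(k),\ k\geq1).\label{flip}
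\end{align}
A {\em multiplication} on a cyclic operad is a sequence of $\tau$-fixed points $m_k\in O(k)$, $k\geq0$, with $m_1=\iota$ and $m_k\circ_i m_l=m_{k+l-1}$.
\end{defi}

From now on $O$ is a cyclic operad with multiplication. The cup product $y\cdot z=(m_2\circ_2z)\circ_1y$ is associative, and \eqref{shift} gives $\tau(\iota\cdot y)=y\cdot\iota$.

Let $X_k$ be the space of {\em strings} $x=(x_0,\dots,x_k)$ of real numbers with
$$x_0\leq x_1\leq\dots\leq x_k\leq x_0+1.$$
We call $x_0$ the {\em root}. The rotation $\rho x=(x_1,\dots,x_k,x_0+1)$ is a homeomorphism of $X_k$, and $\rho^{k+1}x=x+1$. The letters $\xi,\eta,\zeta$ denote blocks of consecutive entries, possibly empty, and $|\xi|$ is the number of entries of $\xi$. An inequality involving a block applies to each of its entries.

\begin{defi}
A {\em loop} is a sequence of continuous maps $a:X_k\to O(k)$, $k\geq0$, with the following properties.
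\begin{enumerate}
\item[(L1)] For $j\geq1$, repeating the entry $x_j$ changes $a(x)$ into $a(x)\circ_jm_2$, and erasing it changes $a(x)$ into $a(x)\circ_jm_0$.
\item[(L2)] $a(x_0,x)=\iota\cdot a(x)$ and $a(x,x_0+1)=a(x)\cdot\iota$.
\item[(L3)] $a(\rho x)=\tau a(x)$. In particular $a(x+1)=a(x)$.
\end{enumerate}
A {\em loop based at} $r\in\R$ is a sequence of continuous maps, defined only on the strings with root $r$, that satisfies (L1) and (L2).
\end{defi}

The strings in $X_k$ with root $0$ form the simplex $\Delta^k$. The operations in (L1) and (L2) are by definition the cofaces and codegeneracies of the cosimplicial spaces $\Delta^*$ and $O^*$. Thus the {\em totalization} $\Tot(O^*)\subset\prod_kMap(\Delta^k,O(k))$ is the space of loops based at $0$.

\begin{example}\label{group}
For a topological group $G$, the spaces $O(k)=G^k$ form a cyclic operad with multiplication \cite{Sal}. Its loops are the maps $x\mapsto(\gamma(x_0)^{-1}\gamma(x_j))_{1\leq j\leq k}$, where $\gamma:\R/\Z\to G$ is an ordinary loop, determined up to left translation.
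\end{example}

\begin{remark}[Moving the root]\label{move}
If $a$ and $c$ satisfy (L3) and $\xi$ is non-empty, then by \eqref{shift} the equations
$$c(r,\xi,\eta,\zeta)=a(r,\xi,s,\zeta)\circ_{|\xi|+1}w,\qquad
c(\xi,\eta,\zeta,r+1)=a(\xi,s,\zeta,r+1)\circ_{|\xi|}w$$
are equivalent. So an equation of this shape can be checked after rotating any entry outside $\eta$ to the root. The equations (L1) have this shape, with $\eta=(s,s)$ or $\eta$ empty.
\end{remark}

The next lemma is standard (compare \cite{JJ,Men}). We include a direct proof.

\begin{lem}\label{extend}
A loop based at $r$ extends uniquely to a loop. The resulting evaluation maps $\Tot(O^*)\times X_k\to O(k)$ are continuous.
\end{lem}

\begin{proof}
By translation we may assume $r=0$. Suppose first that $x$ has an integer entry. Then $\rho^jx$ has root $0$ for some $j\in\Z$, and (L3) forces $a(x)=\tau^{-j}a(\rho^jx)$. The possible values of $j$ are consecutive. Two successive ones give strings of the form $(0,z)$ and $(z,1)$, and $\tau a(0,z)=a(z,1)$ by (L2). So $a$ is well defined and satisfies (L3) on strings with an integer entry. By remark \ref{move} it satisfies (L1) whenever an entry other than the repeated or erased one is an integer.

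For an arbitrary $x\in X_k$, insert an integer at a position $j\geq1$ so as to obtain a string $x'$. Then (L1) forces $a(x)=a(x')\circ_jm_0$. This agrees with the previous definition where both apply. It does not depend on the insertion, as one sees by making two insertions at once. The formula is continuous in $(a,x)$ where a given integer fits in a given position, and these conditions define a locally finite closed cover of $X_k$.

Property (L1) and invariance under $x\mapsto x+1$ pass from $x'$ to $x$. So does (L3) if $j\geq2$, by \eqref{shift}. If $j=1$, then an integer fits in $\rho x,\dots,\rho^kx$ at the positions $k+1,\dots,2$ respectively. Hence $a(x)=a(\rho^{k+1}x)=\tau^ka(\rho x)$, which is again (L3). Finally, for $k\geq1$, properties (L1), (L3) and \eqref{flip} give
$$\tau a(x,x_0+1)=a(\rho x,x_0+1)=\tau a(x)\circ_km_2=\tau(a(x)\cdot\iota).$$
This is the second half of (L2), and the case $k=0$ follows by erasing $x_1$. The first half follows because $\tau a(x_0,x)=a(x,x_0+1)=\tau(\iota\cdot a(x))$.
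\end{proof}

We identify $\Tot(O^*)$ with the set of loops. By the lemma, {\em to define a loop, or to compare two loops, we may put the root wherever we like}.

\section{The cacti operad}\label{cacti}

Let $M\subset Map(S^1,S^1)$ be the monoid of weakly monotone maps of degree one of $S^1=\R/\Z$. We represent $f\in M$ by a continuous non-decreasing function $f:\R\to\R$ with $f(t+1)=f(t)+1$, unique up to adding an integer.

An {\em arc} is an interval $J=[s,t]$ with $s<t<s+1$, and its {\em complement} is the arc $J^c=[t,s+1]$. We freely translate arcs by integers. Two arcs {\em overlap} if their interiors meet in $S^1$. An interval $[s,t]$ {\em carries} $f\in M$ if $f(t)=f(s)+1$. So an arc $J$ carries $f$ exactly when $f$ is constant on $J^c$. Since $f$ is onto, every arc is the image $f(K)$ of an arc $K$.

\begin{defi}\label{fms}
For $n\geq0$, let $fMS(n)\subset M^n$ be the space of tuples $g=(g_1,\dots,g_n)$ such that, whenever $i\neq j$, the map $g_i$ is constant on some arc carrying $g_j$. The symmetric group permutes the coordinates, the unit is $id\in M$, and for $h\in fMS(l)$
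$$g\circ_ih=(g_1,\dots,g_{i-1},h_1g_i,\dots,h_lg_i,g_{i+1},\dots,g_n).$$
\end{defi}

The composite satisfies the condition again. Indeed an arc that works for $g_i,g_j$ works for $h_pg_i,g_j$, and if $g_i(K)$ works for $h_p,h_q$ then $K$ works for $h_pg_i,h_qg_i$. We write $g^i$ for the tuple $g$ with its $i$-th coordinate omitted, and use the same notation for tuples of loops. The remaining coordinates keep their indices.

\begin{defi}
An {\em ear} of $g$ of {\em index} $i$ is an arc that carries $g_i$ and on which all the other coordinates are constant.
\end{defi}

In the usual picture the cactus is the image of $g:S^1\to(S^1)^n$, and an ear is a time interval spent going once around an outermost lobe. The following lemma is all that we need to know about cacti.

\begin{lem}\label{ear}
Let $g\in fMS(n)$ with $n\geq2$. Every interval that carries some coordinate of $g$ contains an ear.
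\end{lem}

\begin{proof}
By compactness, among the subintervals that carry some coordinate there is a shortest one $J$. Say that it carries $g_i$. Then $g_i$ is not constant on any initial or final segment of $J$ of positive length. For $j\neq i$, take an arc $K$ carrying $g_j$ on which $g_i$ is constant. If $K$ overlapped $J$, it would therefore lie in the interior of $J$, contradicting minimality. Hence $J\subset K^c$, and $g_j$ is constant on $J$.
\end{proof}

\section{Splicing}\label{splicing}

The {\em trivial loop} is $e(x_0,\dots,x_k)=m_k$. The monoid $M$ acts on loops from the right by
$$(af)(x_0,\dots,x_k)=a(f(x_0),\dots,f(x_k)),$$
and $ef=e$.

\begin{defi}
A loop $a$ {\em pauses} on an arc $J$ if $a(x)$ does not change when the root of the string $x$ moves within $J$, the other entries being fixed.
\end{defi}

By (L3) the same then holds for any entry moving within any integer translate of $J$. The loop $e$ pauses on every arc. The loop $af$ pauses on $K$ if $f$ is constant on $K$, or if $a$ pauses on $f(K)$.

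\begin{lem}\label{splice}
Suppose that $a$ pauses on $J=[s,t]$ and that $b$ pauses on $J^c$. There is a unique loop $a+_Jb$ such that
\begin{equation}\label{formula}
(a+_Jb)(\xi,\eta,\zeta)=a(\xi,s,\zeta)\circ_{|\xi|}b(s,\eta)
\end{equation}
for every string $(\xi,\eta,\zeta)$ with $\xi$ non-empty and $t-1\leq\xi\leq s\leq\eta\leq t\leq\zeta$.
\end{lem}

\begin{proof}
A string with root $t-1$ can be written as $(\xi,\eta)$ with $\xi\leq s\leq\eta$. Set
$$c(\xi,\eta)=a(\xi)\cdot b(s,\eta).$$
The two pauses and (L2) give
\begin{gather*}
a(\xi,s)=a(\xi,t)=a(\xi)\cdot\iota,\qquad b(s,s,\eta)=\iota\cdot b(s,\eta),\\
b(s,\eta,t)=b(s,\eta,s+1)=b(s,\eta)\cdot\iota.
\end{gather*}
By the first line, an entry equal to $s$ may be put in either block. So $c$ is well defined and continuous. It inherits (L1) from $a$ and $b$, the first half of (L2) from $a$, and the second half from the second line. By lemma \ref{extend} it extends to a loop.

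The equality $a(\xi,s)=a(\xi)\cdot\iota$ shows that $c$ satisfies \eqref{formula} when the root is $t-1$ and $\zeta$ is empty, and by lemma \ref{extend} no other loop does. Given arbitrary $\xi,\eta,\zeta$ as in the statement, apply this case to the string $(t-1,\zeta-1,\xi,\eta)$. Moving the root (remark \ref{move}) gives
$$c(\xi,\eta,t,\zeta)=a(\xi,s,t,\zeta)\circ_{|\xi|}b(s,\eta),$$
and erasing $t$ gives \eqref{formula}.
\end{proof}

\begin{example}
In example \ref{group}, translate the two ordinary loops so that they agree at $s$. Their splice follows the second one during $J$, and the first one for the rest of the time.
\end{example}

\begin{prop}\label{laws}
Suppose that $a$ pauses on $J$ and that $b$ pauses on $J^c$. Let $K$ be an arc.
\begin{enumerate}
\item[(i)] $e+_Jb=b$.
\item[(ii)] If $f\in M$ and $f(K)=J$, then $(a+_Jb)f=af+_Kbf$.
\item[(iii)] If $K\subset J^c$ and $a$ pauses on $K$, then $a+_Jb$ pauses on $K$.
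\item[(iv)] If $K$ is as in {\rm(iii)} and $b'$ pauses on $K^c$, then
$$(a+_Jb)+_Kb'=(a+_Kb')+_Jb.$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $J=[s,t]$ and $K=[s',t']$.

(i) Put the root at $s$. By \eqref{formula}, (L2) and the pause of $b$,
$$(e+_Jb)(s,\eta,\zeta)=m_{1+|\zeta|}\circ_1b(s,\eta)=b(s,\eta,s+1,\dots,s+1)=b(s,\eta,\zeta).$$

(ii) Put the root at $s'$. For $\eta\leq t'\leq\zeta$, both sides send $(s',\eta,\zeta)$ to $a(s,s,f(\zeta))\circ_1b(s,f(\eta))$.

(iii) Translate $K$ into $[t-1,s]$. In \eqref{formula} the root occurs only as the root of the argument of $a$.

(iv) Both sides are defined by (iii). We have $t\leq s'<t'\leq s+1$. Write a string with root $s$ as $(s,\eta,\xi,\eta',\zeta)$, with $\eta\leq t\leq\xi\leq s'\leq\eta'\leq t'\leq\zeta$. Put $y=a(s,s,\xi,s',\zeta)$ and $j=|\xi|+2$. By \eqref{formula} the two sides take the values
$$\big(y\circ_1b(s,\eta)\big)\circ_{j+|\eta|-1}b'(s',\eta')\quad\text{and}\quad\big(y\circ_jb'(s',\eta')\big)\circ_1b(s,\eta),$$
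which are equal by \eqref{parallel}.
\end{proof}

\section{The cyclic Deligne conjecture}\label{deligne}

\begin{Thm}[Salvatore]\label{main}
For every cyclic topological operad with multiplication $O$, the space $\Tot(O^*)$ is an algebra over $fMS$.
\end{Thm}

\begin{proof}
{\em Construction.} For $g\in fMS(n)$ and a tuple of loops $a=(a_1,\dots,a_n)$ we define a loop $\theta(g;a)$, by induction on $n$, with the following properties.
\begin{enumerate}
\item[(P)] $\theta(g;a)$ pauses on every arc on which all the $g_j$ are constant.
\item[(R)] $\theta(g;a)=\theta(g^i;a^i)+_Ja_ig_i$ for every ear $J$ of $g$, where $i$ is its index.
\end{enumerate}
The right hand side of (R) makes sense by (P) for $g^i$. For $n=0$ take $e$, and for $n=1$ take $a_1g_1$. In the latter case (R) is law (i) of proposition \ref{laws}.

Let $n\geq2$. Ears exist by lemma \ref{ear}. Denote the right hand side of (R) by $c_J$. We claim that $c_J=c_K$ for any two ears $J$ and $K$, of indices $i$ and $j$.

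If they do not overlap, then $i\neq j$, and by induction and law (iv)
$$c_J=\big(\theta(g^{ij};a^{ij})+_Ka_jg_j\big)+_Ja_ig_i=\big(\theta(g^{ij};a^{ij})+_Ja_ig_i\big)+_Ka_jg_j=c_K.$$
In general we may assume that some index $l$ differs from both $i$ and $j$. Indeed, if $n=2$ and $i\neq j$, then $K^c$ is an ear of index $i$, and the case just treated allows us to replace $K$ by $K^c$. If now $J$ and $K$ overlap, then $g_l$ is constant on the interval $J\cup K$, which is therefore an arc. Its complement carries $g_l$, so it contains an ear $L$. This ear overlaps neither $J$ nor $K$, and $c_J=c_L=c_K$.

Thus (R) defines $\theta(g;a)$. If all the $g_j$ are constant on an arc $K$, choose the ear inside $K^c$. Then (P) follows by induction from law (iii).

\smallskip
{\em The axioms of an action.} We have $\theta(id;a_1)=a_1$. The construction does not use the ordering of the indices, so it is equivariant. It remains to prove that, for $g\in fMS(n)$, $h\in fMS(l)$ and $b=(b_1,\dots,b_l)$,
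\begin{equation}\label{assoc}
\theta(g\circ_ih;a_1,\dots,a_{i-1},b,a_{i+1},\dots,a_n)=\theta(g;a_1,\dots,a_{i-1},\theta(h;b),a_{i+1},\dots,a_n).
\end{equation}
For $n=1$ and $g=(f)$ this says that $\theta(h_1f,\dots,h_lf;b)=\theta(h;b)f$, which is clear if $l\leq1$. If $l\geq2$, write an ear of $h$ as $f(K)$. Then $K$ is an ear of $(h_1f,\dots,h_lf)$ of the same index, and the equality follows from (R) and law (ii) by induction on $l$.

For $n\geq2$, the map $g_i$ is constant on an arc carrying another coordinate. This arc contains an ear $J$ of $g$, necessarily of index $j\neq i$. Then $J$ is also an ear of $g\circ_ih$, carrying $g_j$. By (R), the two sides of \eqref{assoc} are obtained by applying $(-)+_Ja_jg_j$ to the two sides of \eqref{assoc} for $g^j$. We conclude by induction on $n$.

\smallskip
{\em Continuity.} We show by induction on $n$ that, for all $k$, the map $(g,a,x)\mapsto\theta(g;a)(x)$ is continuous on
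$$B=fMS(n)\times\Tot(O^*)^n\times\Delta^k.$$
For $n=0$ it is constant. For $n=1$ use lemma \ref{extend}, choosing the representatives of elements of $M$ continuously near a given point.

For $n\geq2$, let $Z\subset B\times[0,1]^2$ consist of the points $(g,a,x,s,t)$ such that $[s,t]$ is an ear of $g$. This means that, for some $i$, we have $g_j(t)-g_j(s)=\delta_{ij}$ for all $j$; these equations already imply $s<t<s+1$. So $Z$ is closed. The projection $Z\to B$ is closed because $[0,1]^2$ is compact, and it is onto by lemma \ref{ear} applied to $[0,1]$. Hence it is a quotient map, and we may check continuity on $Z$.

Cover $Z$ by finitely many closed sets, by specifying the index $i$ and the sizes of the blocks in a decomposition $x=(\xi,\eta,\zeta)$ with $\xi$ non-empty and $\xi\leq s\leq\eta\leq t\leq\zeta$. On each of these sets (R) and \eqref{formula} give
$$\theta(g;a)(x)=\theta(g^i;a^i)(\xi,s,\zeta)\circ_{|\xi|}a_i\big(g_i(s),g_i(\eta)\big),$$
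which is continuous by induction and lemma \ref{extend}.
\end{proof}

The homotopy type of the operad $fMS$ is a separate matter, in which $O$ plays no part. The equivalence between cacti and the framed little 2-discs operad $f\D_2$ was stated by Voronov \cite{Vor} and first proved by Kaufmann \cite{Ka}. For the present version of cacti, Hepworth \cite[Theorem A]{Hep} constructs an operad $\mathcal E$ and operad maps $f\D_2\leftarrow\mathcal E\to fMS$ that are weak equivalences in each arity. So the theorem has the following familiar reading.

\begin{cor}
The totalization of a cyclic topological operad with multiplication is an algebra over an operad weakly equivalent to $f\D_2$.
\end{cor}

\section{Appendix: comparison with Salvatore's definition}

In \cite{Sal} the space $fMS(0)$ is a point, and for $n\geq1$ the space $fMS(n)$ is presented by parameters $(I,f,z)\in\F(n)\times M_0\times(S^1)^n$. Here $M_0\subset M$ consists of the maps fixing $0$. A point $I\in\F(n)$ is a decomposition of $S^1$ into compact $1$-manifolds $I_1,\dots,I_n$ of length $1/n$ with disjoint interiors, no two of which interlace. In other words, any two of them lie in complementary arcs. Let $\pi_j\in M_0$ have slope $n$ on $I_j$ and slope $0$ elsewhere. The operad structure is defined there through the embedding
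$$(I,f,z)\mapsto(z_1+\pi_1f,\dots,z_n+\pi_nf)\in Map(S^1,S^1)^n,$$
using the composition formula of definition \ref{fms}.

\begin{prop}
The image of this embedding is the space $fMS(n)$ of definition \ref{fms}.
\end{prop}

\begin{proof}
Since any two of the $I_j$ lie in complementary arcs, $(\pi_1,\dots,\pi_n)$ satisfies definition \ref{fms}. So does its composite with the unary operations $f$ and $t\mapsto z_j+t$.

Conversely, let $g$ satisfy the definition. Put $z_j=g_j(0)$ and $f=\frac1n\sum_j(g_j-z_j)\in M_0$. By monotonicity each $g_j$ is constant on the fibres of $f$. Hence $g_j=z_j+\pi_jf$ for maps $\pi_j\in M_0$ with $\sum_j\pi_j(t)=nt$. For each pair $i\neq j$ choose an arc $J$ carrying $g_j$ on which $g_i$ is constant. Then $f(J)$ has the same property for $\pi_j$ and $\pi_i$. Cut the circle at the endpoints of all the arcs $f(J)$. On each piece at most one $\pi_j$ is non-constant, so exactly one is, and it has slope $n$. Let $I_j$ be the union of the pieces on which $\pi_j$ is non-constant. It has length $1/n$, and any two of these sets lie in complementary arcs. Thus $I\in\F(n)$, and $g$ is the image of $(I,f,z)$.
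\end{proof}

\end{document}
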